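\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Li--Molla theorem on cyclic triangle factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Molla proved that a large oriented graph whose minimum semidegree is close to half its order has a cyclic triangle factor if and only if it has no divisibility barrier. We give a short, self-contained proof. The only results we quote are Hall's theorem and the bounded differences inequality. The main step is an observation about five-vertex tournaments, which replaces the lattice and stability analysis of the original proof.
\end{abstract}

\maketitle

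\section{Introduction}

Let $G$ be an oriented graph with vertex set $V$ and order $n$. Its \emph{minimum semidegree} $\delta^0(G)$ is the least of its indegrees and outdegrees. A \emph{triangle} always means a cyclic triangle. A \emph{tiling} is a set of vertex-disjoint triangles, and a \emph{factor} is a tiling that covers $V$.

We say that $G$ has a \emph{divisibility barrier} if $3\nmid n$, or if $V$ has a partition $V_0,V_1,V_2$ such that no arc goes from $V_{i+1}$ to $V_i$ for any $i\in\mathbb Z_3$ and the sizes $|V_i|$ are not all congruent modulo~$3$. In such a partition every triangle lies in one part or meets all three. A barrier therefore rules out a factor.

\begin{theorem}[Li and Molla \cite{LM}]\label{main}
There exist $c>0$ and $n_0$ such that every oriented graph $G$ on $n\ge n_0$ vertices with $\delta^0(G)\ge(1/2-c)n$ has a factor if and only if it has no divisibility barrier.
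\end{theorem}

\subsection*{Previous work}
Cuckler and Yuster independently conjectured that every regular tournament of order divisible by $3$ has a factor (see \cite{KS,Y}). Theorem~\ref{main} implies this for large orders. Keevash and Sudakov \cite{KS} had shown that the same degree condition gives a tiling that misses at most three vertices. Their proof uses Pippenger's matching theorem, nine-vertex absorbers and Kim--Vu concentration.

Li and Molla start from the Keevash--Sudakov theorem, the absorbing lemma of Lo and Markstr\"om \cite{LoM}, and Han's partition lemma \cite{Han}. They merge the parts of a partition using its lattice of robust edge vectors. Two stability arguments then show that, unless a single part remains, $G$ is close to a blown-up triangle, and this extremal case is treated separately. Chen, Lu, Wang and Zhang \cite{CLWZ} recently extended the stability statement to tilings by blow-ups of the triangle, using the same reachability framework and the regularity lemma. I know of no earlier proof of Theorem~\ref{main} simpler than that of \cite{LM}.

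\subsection*{What is new}
We prove Theorem~\ref{main} in full without using any of those results. There are two simplifications.
\begin{enumerate}
\item A local fact about five vertices (Lemma~\ref{local}) derives the extremal structure directly from a single cut. No closed partitions, lattices or merging are needed.
\item If there is no such cut, the leftover vertices of a random tiling can be absorbed by exchanging one vertex at a time. One elementary lemma (Lemma~\ref{bite}) supplies both the exchanges and the almost perfect tiling.
\end{enumerate}
The proof also yields the Keevash--Sudakov theorem. As in \cite{LM}, we do not compute $c$.

Several ideas are borrowed. Lemma~\ref{count} is from \cite{KS}, and we include its proof. Lemma~\ref{bite} is one step of R\"odl's nibble \cite{R}. Absorption is due to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and the use of the first step of the nibble as an absorber appears in \cite{KS}. Our exchanges are a one-step form of the reachability of \cite{LoM}. Section~\ref{sec:ext} follows the plan of the extremal case in \cite{LM}. Lemma~\ref{local} is related to Liu's theorem on triangle-connectivity of tournaments \cite[Section~4.1]{Liu}, which we do not need.

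\subsection*{Quoted results}
By Hall's theorem, a bipartite graph with both parts of size $k$ and minimum degree at least $k/2$ has a perfect matching. The bounded differences inequality \cite{McD} says that if $Y$ is a function of $n$ independent random variables, and changing one of them changes $Y$ by at most $C$, then $\mathbb P(|Y-\mathbb EY|\ge s)\le2\exp(-2s^2/(C^2n))$ for all $s>0$.

\section{Set-up and reduction to three propositions}

From now on $G$ runs through a sequence of oriented graphs with $n\to\infty$ and $\delta^0(G)\ge n/2-o(n)$. We call such a sequence \emph{nearly regular}. Error terms are uniform over vertices and vertex sets, and conclusions are asserted for all sufficiently late members of the sequence. ``With high probability'' (whp) means with probability $1-o(1)$.

All indegrees and outdegrees are $n/2+o(n)$, and each vertex has $o(n)$ non-neighbours. Let $e(X,Y)$ be the number of arcs from $X$ to $Y$. Summing the outdegrees in $X$ and subtracting the arcs inside $X$ gives
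\begin{equation}\label{cut}
e(X,V\setminus X)=\tfrac12|X|(n-|X|)+o(n^2)\qquad\text{for all }X\subseteq V.
\end{equation}
An \emph{apex} of a pair $uv$ is a vertex that forms a triangle with $u$ and $v$. Let $A(u,v)$ be the set of apexes. It is empty if $u$ and $v$ are equal or non-adjacent.

\begin{lemma}\label{count}
Let $v\in V$.
\begin{enumerate}
\item[(a)] The vertex $v$ lies in $n^2/8+o(n^2)$ triangles.
\item[(b)] For fixed $\alpha>0$, at most $4\alpha n+o(n)$ vertices $u$ satisfy $|A(u,v)|<\alpha n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{cut} with $X=N^+(v)$. For (b), let $X$ be the set of such vertices $u$ in $N^+(v)$. Each has fewer than $\alpha n$ out-neighbours in $N^-(v)$, so \eqref{cut} gives
\[
\tfrac12|X|(n-|X|)\le |X|(n/2-|X|)+\alpha n|X|+o(n^2).
\]
Hence $|X|\le2\alpha n+o(n)$. Reversing all arcs gives the same bound in $N^-(v)$.
\end{proof}

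For $S\subseteq V$ and $v\notin S$, define
\[
\F(v,S)=\{\text{triangles }\{a,b,w\}:\ w\in S\text{ and }v\in A(a,b)\}.
\]
If a tiling contains such a triangle and misses $v$, we may replace $\{a,b,w\}$ by $\{a,b,v\}$. This \emph{swap} covers $v$ and \emph{releases} the vertex $w\in S$. We measure the supply of swaps by
\[
\rho(G)=\min_{n/20\le|S|<n}\ \max_{v\notin S}\ \frac{|\F(v,S)|}{n^3}\in[0,1].
\]
Call $G$ \emph{extremal} if $V$ has a partition $V_0,V_1,V_2$ such that, for each $i\in\mathbb Z_3$, we have $|V_i|=n/3+o(n)$ and all but $o(n^2)$ ordered pairs in $V_i\times V_{i+1}$ are arcs.

\begin{prop}\label{few}
If $\rho(G)=o(1)$, then $G$ is extremal.
\end{prop}

\begin{prop}\label{many}
If $\rho(G)\ge\eps$ for a fixed $\eps>0$ and $3\mid n$, then $G$ has a factor.
\end{prop}

\begin{prop}\label{ext}
If $G$ is extremal and has no divisibility barrier, then $G$ has a factor.
\end{prop}

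\begin{proof}[Proof of Theorem~\ref{main}]
We have seen that a barrier rules out a factor. If the theorem fails, then for every $k$ there is an oriented graph with $n\ge k$ and $\delta^0\ge(1/2-1/k)n$ that has neither a barrier nor a factor. These graphs form a nearly regular sequence. Pass to a subsequence on which $\rho$ converges. A positive limit contradicts Proposition~\ref{many}, and the limit $0$ contradicts Propositions~\ref{few} and~\ref{ext}.
\end{proof}

\section{Few swaps: proof of Proposition~\ref{few}}

Call a tournament with red and blue vertices \emph{clean} if none of its arcs has both a red apex and a blue apex in that tournament.

\begin{lemma}\label{local}
The following hold in a clean tournament.
\begin{enumerate}
\item[(a)] If a triangle is monochromatic and $v$ has the other colour, then $v$ does not have both an in-neighbour and an out-neighbour in the triangle.
\item[(b)] Two non-monochromatic triangles with exactly one common vertex have the same number of red vertices.
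\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, going round the triangle, we find an arc $a\to b$ with $v\to a$ and $b\to v$. This arc has apexes of both colours.

(b) Triangles that share an arc have the same number of red vertices. So it suffices to join the given triangles by a chain in which consecutive triangles share an arc. Write them as $v\to a\to b\to v$ and $v\to x\to y\to v$.

If $a\to y$, use the chain $vab,\,vay,\,vxy$. If $x\to b$, use $vab,\,vxb,\,vxy$. We may thus assume that $y\to a$ and $b\to x$. By the symmetry between the two triangles, we may also assume that $a\to x$. If $y\to b$, then $v,a,b$ are all apexes of $xy$, so $vab$ is monochromatic, contrary to hypothesis. Hence $b\to y$, and $vab,\,aby,\,axy,\,vxy$ is a chain.
\end{proof}

Now suppose that $\rho(G)=o(1)$. Take $S$ with $n/20\le|S|<n$ such that $|\F(v,S)|=o(n^3)$ for all $v\notin S$.

We first check that $|V\setminus S|>n/40$. Fix $v\notin S$. By Lemma~\ref{count}, it is an apex of $n^2/8+o(n^2)$ unordered pairs, and at most $n^2/10+o(n^2)$ of these have fewer than $n/20$ apexes. If $|V\setminus S|\le n/40$, each of the other $\Omega(n^2)$ pairs has at least $n/40$ apexes in $S$. This gives $|\F(v,S)|=\Omega(n^3)$, a contradiction.

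Colour $S$ red and $V\setminus S$ blue. Call a tuple of vertices \emph{clean} if its entries are distinct and induce a clean tournament. There are $o(n^2)$ non-adjacent pairs. The number of $4$-sets consisting of an arc, a red apex and a blue apex is at most $\sum_{v\notin S}|\F(v,S)|=o(n^4)$. So, for fixed $k$, all but $o(n^k)$ of the $k$-tuples are clean. We use only this fact and that both colour classes have size $\Omega(n)$, so the two colours now play symmetric roles.

Below, a \emph{sample} consists of a fixed number of independent vertices, each uniform in a prescribed set of size $\Omega(n)$, together with an independently chosen uniform apex for each of certain prescribed pairs of them. An apex is left undefined if none exists. Let $k$ be the total number of entries.
\begin{itemize}
\item[$(*)$] \emph{For any set $B$ of $o(n^k)$ tuples, whp the sample is fully defined and lies outside $B$. In particular, whp it is clean.}
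\end{itemize}
To see this, fix $\alpha>0$. By Lemma~\ref{count}(b), the probability that some prescribed pair has fewer than $\alpha n$ apexes is at most $C\alpha+o(1)$, where $C$ does not depend on $\alpha$. Every other outcome has probability $O_\alpha(n^{-k})$, so those in $B$ have total probability $o(1)$. As $\alpha$ is arbitrary, $(*)$ follows.

\medskip
\noindent\emph{Step 1: we may assume that only $o(n^3)$ triangles have exactly two red vertices.}
Sample red vertices $x,x'$, blue vertices $y,y'$, and apexes $z_1,z_2,z_3$ of $xy$, $x'y$, $x'y'$ respectively. Whp the sample is clean. Applying Lemma~\ref{local}(b) at $y$ and at $x'$ then shows that $z_1,z_2,z_3$ have the same colour. But $z_1$ and $z_3$ are independent and identically distributed, so
\[
\mathbb P(z_1\text{ is red})\cdot\mathbb P(z_1\text{ is blue})=o(1).
\]
Interchanging the colours if necessary, we have $\mathbb P(z_1\text{ is red})=o(1)$. Each triangle with exactly two red vertices occurs as $xyz_1$ with probability at least $n^{-3}$, so there are $o(n^3)$ such triangles.

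\medskip
\noindent\emph{Step 2: the partition.}
Sample red vertices $x,x'$, a blue vertex $y$, and an apex $z$ of $xx'$. By $(*)$ and Step~1, whp the sample is clean and $z$ is red. By Lemma~\ref{local}(a), whp $x$ and $x'$ are both in-neighbours or both out-neighbours of $y$. Fix a value of $x'$ for which this conclusion holds whp over $x$ and $y$.

Let $V_0$ be the set of red vertices, $V_1$ the set of blue out-neighbours of $x'$, and $V_2$ the set of remaining blue vertices. Then all but $o(n^2)$ pairs in $V_0\times V_1$ and in $V_2\times V_0$ are arcs. By \eqref{cut} with $X=V_0$, we have $|V_1|=|V_2|+o(n)$. In particular, all three parts have size $\Omega(n)$.

\medskip
\noindent\emph{Step 3: the arcs between $V_1$ and $V_2$.}
Sample $x\in V_0$, $y\in V_1$, $y'\in V_2$, and an apex $z$ of $yy'$. By $(*)$, whp the sample is clean and all its pairs in $V_0\times V_1$ and $V_2\times V_0$ are arcs. Suppose that such a sample has $y'\to y$. Then $y\to z$, so $z\notin V_0$ and the triangle $yzy'$ is blue. As $y'\to x\to y$, this contradicts Lemma~\ref{local}(a).

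Hence all but $o(n^2)$ pairs in $V_1\times V_2$ are arcs. Finally, \eqref{cut} with $X=V_1$ gives $|V_2|=|V_0|+o(n)$, so $G$ is extremal. \qed

\section{Many swaps: proof of Proposition~\ref{many}}\label{sec:many}

Put $\theta=3e^{-9}$.

\begin{lemma}\label{bite}
Let $G$ be nearly regular, and let at most $n^3$ families of triangles be given. Then $G$ has a tiling $M$ covering $\theta n+o(n)$ vertices such that $G-V(M)$ is nearly regular and $|M\cap\F|=8\theta|\F|/n^2+o(n)$ for each given family $\F$.
\end{lemma}

\begin{proof}
Choose triangles $t_1,\dots,t_n$ independently and uniformly. Let $M$ consist of those $t_i$ that are disjoint from every $t_j$ with $j\ne i$. By Lemma~\ref{count}(a), there are $N=n^3/24+o(n^3)$ triangles, and each meets $3n^2/8+o(n^2)$ of them. So each triangle belongs to $M$ with probability
\[
\frac nN\Bigl(1-\frac{9+o(1)}n\Bigr)^{n-1}=\frac{8\theta+o(1)}{n^2},
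\]
and each vertex is covered with probability $\theta+o(1)$. Thus
\[
\mathbb E|M\cap\F|=8\theta|\F|/n^2+o(n),\qquad \mathbb E|V(M)\cap X|=\theta|X|+o(n)\quad(X\subseteq V).
\]

Changing one $t_i$ removes at most four triangles from $M$: the old $t_i$ and at most three that meet the new one. By symmetry it adds at most four. The bounded differences inequality, with $C=12$, shows that each variable above is within $n^{2/3}$ of its mean with probability $1-\exp(-\Omega(n^{1/3}))$. Whp this holds simultaneously for all given $\F$, for $X=V$, and for all sets $X=N^+(v)$ and $X=N^-(v)$. Then $G-V(M)$ has order $(1-\theta)n+o(n)$, and all its indegrees and outdegrees are $(1-\theta)n/2+o(n)$.
\end{proof}

Now suppose that $\rho(G)\ge\eps$ and $3\mid n$. For $u\in V$, let $P(u)=\{v:|A(u,v)|\ge n/20\}$. The \emph{targets} are the sets $P(u)$ and the sets $A(u,v)$ with $v\in P(u)$. There are at most $n^2$ targets. Each has at least $n/20$ vertices, since $|P(u)|\ge4n/5-o(n)$ by Lemma~\ref{count}(b).

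For each target $X$, the definition of $\rho$ lets us greedily order $V$ as $v_1,\dots,v_n$, with the vertices of $X$ first, so that
\begin{equation}\label{order}
|\F(v_i,\{v_1,\dots,v_{i-1}\})|\ge\eps n^3\qquad\text{for all }i>|X|.
\end{equation}
Put $\beta=\theta\eps$. Lemma~\ref{bite} gives a tiling $M$ that contains at least $2\beta n$ triangles from each family in \eqref{order}, for every target. Fix $r$ with $(1-\theta)^r<\beta^2$. Applying the lemma $r$ more times, each time to the graph that remains, we extend $M$ to a tiling that misses at most $\beta^2n$ vertices.

We now modify this tiling by swaps. Call a triangle of $M$ \emph{fresh} if it has not yet been used in a swap. As long as at most $\beta n$ swaps have been made, each family in \eqref{order} contains at least $\beta n$ fresh triangles.

During this time we can \emph{move} any uncovered vertex into any target $X$, as follows. Suppose the vertex is $v_i\notin X$ in the ordering for $X$. The fresh triangles in its family are disjoint, so they offer at least $\beta n$ different earlier vertices for release. Make a swap that releases some $v_j$ with $j\le i-\beta n$, and repeat with $v_j$. After at most $1/\beta$ swaps the uncovered vertex lies in $X$. All other uncovered vertices stay uncovered.

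Given three uncovered vertices $u,v,w$, move $v$ to some $v'\in P(u)$, then move $w$ to some $w'\in A(u,v')$, and add the triangle $\{u,v',w'\}$ to the tiling. Repeat while at least three vertices are uncovered. There are at most $\beta^2n/3$ rounds, each with at most $2/\beta$ swaps, so the limit of $\beta n$ swaps is never reached. Since $3\mid n$, we end with a factor. \qed

\section{The extremal case: proof of Proposition~\ref{ext}}\label{sec:ext}

Let $V_0,V_1,V_2$ be the extremal partition, with indices in $\mathbb Z_3$, and put $m=n/3$. For a vertex $v$, write $x_i=|N^+(v)\cap V_i|/|V_i|$, so that
\begin{equation}\label{sum}
x_0+x_1+x_2=3/2+o(1).
\end{equation}
Say that $v$ has \emph{type $i$} if $x_{i+1}\ge0.9$ and $x_{i-1}\le0.1$. In that case $0.4-o(1)\le x_i\le0.6+o(1)$, so a vertex has at most one type. Let $U_i$ be the set of vertices of type $i$, and let $Z$ be the set of vertices with no type. All but $o(n)$ vertices of $V_i$ have type $i$. Hence $|U_i\mathbin{\triangle}V_i|=o(n)$ and $|Z|=o(n)$.

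A set $X\subseteq U_i$ sends $|X|m+o(n^2)$ arcs out of $U_i$. By \eqref{cut}, it therefore sends $\frac12|X|(m-|X|)+o(n^2)$ arcs to $U_i\setminus X$. Taking $X=N^+(v)\cap U_i$, we see that any vertex $v$ lies in
\begin{equation}\label{inside}
\tfrac12x_i(1-x_i)m^2+o(n^2)\quad\text{triangles $vab$ with }a,b\in U_i.
\end{equation}
Since almost all pairs in $U_{i+1}\times U_{i-1}$ are arcs, $v$ also lies in
\begin{equation}\label{across}
x_{i+1}(1-x_{i-1})m^2+o(n^2)\quad\text{triangles $vab$ with }a\in U_{i+1},\ b\in U_{i-1}.
\end{equation}

Define the \emph{weight} of a vertex set $X$ to be $|X\cap U_1|+2|X\cap U_2|$ modulo $3$.

\medskip
\noindent\textbf{Claim.} \emph{Some tiling $M$ with $o(n)$ triangles covers $Z$ and leaves a set of weight $0$ uncovered.}

\smallskip
Suppose first that $Z\ne\emptyset$. Let $v\in Z$ and $i\in\mathbb Z_3$, and suppose that the coefficients of $m^2$ in \eqref{inside} and \eqref{across} are both less than $0.01$. Then
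\[
(x_i<0.1\ \text{ or }\ x_i>0.9)\qquad\text{and}\qquad(x_{i+1}<0.1\ \text{ or }\ x_{i-1}>0.9).
\]
By \eqref{sum}, no two of $x_0,x_1,x_2$ are both below $0.1$ or both above $0.9$. The two remaining possibilities say that $v$ has type $i+1$ or type $i-1$, a contradiction.

The triangles in \eqref{inside} and \eqref{across} have weight $2i$ when $v\in Z$. So each $v\in Z$ lies in $\Omega(n^2)$ triangles of each of the three weights whose other two vertices are outside $Z$. As $|Z|=o(n)$, we can greedily cover $Z$ by disjoint triangles of this kind, choosing the weight of the last one so that the uncovered set has weight $0$.

Suppose next that $Z=\emptyset$. If $V$ has weight $0$, take $M=\emptyset$. Otherwise the sizes $|U_i|$ are not all congruent modulo $3$. Since $G$ has no barrier, there is an arc $a\to b$ with $a\in U_{i+1}$ and $b\in U_i$ for some $i$. Up to $o(1)$, the sets $N^+(b)$ and $N^-(a)$ occupy proportions at least $0.4$ and $0.9$ of $U_i$, and at least $0.9$ and $0.4$ of $U_{i+1}$. So $ab$ has an apex in $U_i$ and an apex in $U_{i+1}$. The two resulting triangles have weights $1$ and $2$. Let $M$ consist of the one whose weight equals that of $V$. This proves the claim.

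\medskip
Put $W_i=U_i\setminus V(M)$. Both $|W_1|+2|W_2|$ and $|W_0|+|W_1|+|W_2|$ are divisible by $3$, so the sizes $|W_i|$ are congruent modulo $3$. They differ by $o(n)$. By \eqref{inside}, each vertex of $U_i$ lies in $\Omega(n^2)$ triangles inside $U_i$. We can therefore greedily add to $M$ another $o(n)$ triangles, each inside one part, so that the three uncovered sets $W_i$ have the same size $k=m-o(n)$.

By the definition of types, each vertex of $W_i$ has at least $0.8k$ out-neighbours in $W_{i+1}$ and at least $0.8k$ in-neighbours in $W_{i-1}$. Hall's theorem gives a perfect matching of arcs from $W_0$ to $W_1$. Each of these $k$ arcs has at least $0.6k$ apexes in $W_2$, and each vertex of $W_2$ is an apex of at least $0.6k$ of them. A second application of Hall's theorem assigns distinct apexes in $W_2$ to the arcs. Together with $M$, these triangles form a factor. \qed

\begin{remark}
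The same argument proves the theorem of Keevash and Sudakov. Without any divisibility assumption, Section~\ref{sec:many} leaves at most two vertices uncovered. In Section~\ref{sec:ext}, once $Z$ is covered, discarding at most three vertices makes the sizes $|W_i|$ congruent modulo $3$, and the rest of the proof is unchanged.
\end{remark}

\end{document}
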